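# ODD SPIN CLUSTERS AND GROUND STATES OF UNBOUNDED PERIOD IN THE TWO-BAND PEIERLS-HUBBARD CHAIN

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine ground states of the one-dimensional two-band Peierls-Hubbard model at small nonzero hopping, in the infinite-system limit and with no assumption on the unit cell. When the lattice-mediated attraction between neighboring holes exceeds their Coulomb repulsion, the holes can bind into antiferromagnetic clusters of odd length $n$. We prove that the magnetic energy of a cluster is strictly convex in $n$. Under explicit conditions on the couplings, every odd $n\ge3$ then gives a ground state at 3/4 filling, in which a superlattice of period $n+1$ coexists with the closed-shell chain. At fixed chain length, cluster phases occupy a parameter range that stays finite as the hopping vanishes, and doping changes the cluster length throughout the superlattice. When the repulsion dominates, we show that the charge-density wave melts through intermixed states that fill the chain, including one of period six.

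## INTRODUCTION

Halogen-bridged transition-metal (MX) chains range from charge-density-wave (CDW) insulators to antiferromagnets (AF) as the metal and halogen are varied. As in the oxide superconductors, the outcome depends on electron-electron and electron-phonon interactions acting in more than one band. A basic question is what lies between the simple ordered phases.

Gammel, Yonemitsu, Saxena, Bishop and Röder [1] studied this question in the two-band Peierls-Hubbard Hamiltonian (PHH); see also Ref. [2]. They compared five period-4 (P4) phases at zero hopping. Numerically they found magnetic long-period (LP) states below all P4 states, noting that the LP energies are only upper bounds. They suggested an analogy with the axial next-nearest-neighbor Ising (ANNNI) model and discussed doping-induced changes of the parent phase. LP charge order at strong lattice coupling had appeared in Refs. [3,4]. Later work includes density-matrix renormalization with imposed distortions [5] and Hartree-Fock classification [6].

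Rigorous results concern related models. Polaronic configurations persist as *local* minima at small hopping in the adiabatic Holstein and Holstein-Hubbard models [7,8], but Ref. [8] leaves the absolute minimum open. Ground states of arbitrary period are known in the Falicov-Kimball chain [9], where the mobile electrons do not interact with each other and the filling fixes the period.

Here we prove that the interacting PHH has absolute ground states with arbitrarily long periods at one and the same filling. To our knowledge this is new. The charge energy forces the spins into clusters of odd length, and the resulting exchange energy acts as a repulsion between the cluster ends. That convex wall interactions generate sequences of phases is familiar from ANNNI-type models [10], including quantum ones [11]. Our task is to derive such an interaction from the PHH, prove its sign at every length, and control all corrections.

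## MULTI-BAND MODEL

We take the Hamiltonian of Ref. [1] on a ring of $N$ sites, with M at even $l$ and X at odd $l$:

$$
\begin{aligned}
H={}&\sum_{l,\sigma}(-t+\alpha\delta_l)(c^\dagger_{l\sigma}c_{l+1,\sigma}+{\rm h.c.})+\sum_l[\epsilon_l-\beta_l(\delta_l+\delta_{l-1})]n_l\\
&+\sum_l\left[U_ln_{l\uparrow}n_{l\downarrow}+Vn_ln_{l+1}+\tfrac K2(\delta_l-a_0)^2\right],
\end{aligned}\tag{E1}
$$

where $\epsilon_M-\epsilon_X=2e_0$. A ground state minimizes $\langle H\rangle$ over the electronic state and the classical distortions $\delta_l$. At *fixed pressure* the $\delta_l$ are free. At *fixed length*, as in Table 1 of Ref. [1], $\sum\delta_l=0$.

Let $h_l=2-n_l$ count holes and let $d_l$ project on $h_l=2$. There are $Q=\rho N$ holes, of which $Q_X$ are on X sites; 3/4 filling is $\rho=1/2$. Define

$$
\begin{gathered}
g_l=\beta_l^2/K,\qquad \tilde U_l=U_l-2g_l,\qquad w=\beta_M\beta_X/K-V,\\
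\kappa=(\beta_M-\beta_X)^2/K,\qquad \Gamma=\tfrac12(g_M+g_X+\kappa),\qquad \Delta=2e_0+U_M-U_X .
\end{gathered}
$$

Thus $w$ is the net attraction between neighboring holes and $\Delta$ is the charge-transfer energy. Put $f_l=\beta_lh_l+\beta_{l+1}h_{l+1}$ and $y_l=p-K\delta_l$. Completing the square gives, up to a constant,

$$
H=T+\sum_l\left[\tilde U_ld_l-wh_lh_{l+1}+\frac{(f_l-y_l)^2}{2K}\right]+\nu Q_X, \tag{E2}
$$

where $T$ is the hopping term and

$$
\nu=\Delta+g_M-g_X-2p(\beta_M-\beta_X)/K .
$$

At fixed pressure $p=2(\beta_M+\beta_X)+Ka_0$. At fixed length $p$ may be chosen freely, and the constraint is that the mean $\bar y$ equal $p$.

## ANALYTIC LIMITING CASES

**Zero hopping.** Take $t=\alpha=0$, $\rho=1/2$ and fixed length. Let $\pi_{ij}$ be the fraction of bonds with $i$ holes on the M end and $j$ on the X end. Minimizing (E2) over $y$ gives the energy per MX cell,

$$
\sum_{i,j}\pi_{ij}\left(\tilde U_M\delta_{i2}+\tilde U_X\delta_{j2}-2w\,ij\right)+\Delta x-\kappa x(1-x), \tag{E3}
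$$

where $x=\sum j\pi_{ij}$ and $\sum(i+j)\pi_{ij}=1$. Every such $\pi$ is realized, up to $O(1/N)$, by joining period-2 domains. The minimum of (E3) is therefore the ground-state energy over all configurations.

The MIX phase of Ref. [1], with hole pattern $1100$, has equal weights on $00,10,01,11$. Moving all the weight to $\{00,11\}$ or to $\{10,01\}$ changes (E3) by $\mp w/2$. Hence MIX is not a zero-hopping ground state unless $w=0$.

For the parameters of Fig. 1 of Ref. [1], $\kappa=0$ and (E3) is linear. It then suffices to minimize the energy per hole, which gives Table 1. The other bond states are never better: $01$, $02$ and $12$ lie above $10$, $20$ and $21$, and the value for $21$ is a weighted mean of the first and last rows. MIX has energy $1-b/2$, so none of the five P4 phases survives for $b>1$.

*Table 1. Zero-hopping candidates for $\beta_X=\beta_M$, $U_X=U_M$, $V=0$, $e_0>0$, with $u=U_M/e_0$ and $b=g_M/e_0$. The rest of the chain is hole-free. The lowest entry is the ground-state energy.*

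| hole pattern | fraction of chain | energy per cell$/e_0$ |
|---|---|---|
| $1010\ldots$ (AF on M) | 1 | $0$ |
| $2020\ldots$ (degenerate with the CDW) | 1/2 | $u/2-b$ |
| $1111\ldots$ | 1/2 | $1-b$ |
| $2222\ldots$ | 1/4 | $u/2+1-3b$ |

**Small hopping.** From now on $\beta_M>\beta_X>0$, and $t>0$ is small with $\alpha/t$ fixed. The hole hopping amplitude on bond $l$ is $t\tau(y_l)$, where $\tau(y)=1-(\alpha/t)(p-y)/K$. We assume $\tau\ne0$ at the possible values of $f_l$, which is automatic for $\alpha=0$.

Stationarity gives $y_l=\langle f_l\rangle+O(t)$, plus a bounded constant at fixed length. We may thus restrict $y_l$ to a fixed compact interval containing all values of $f_l$. Positive constants $c,C$ are independent of $t$, $N$ and $y$.

We treat two regimes:

$$
(+)\quad 0<w<\tilde U_X,\ \ \tilde U_M>\tilde U_X+3w;\qquad\qquad(-)\quad w<0,\ \ \tilde U_M<0<\tilde U_X .
$$

At $\nu=2w$ and $\nu=\tilde U_M/2$ respectively, (E2) equals $T+D$ up to a constant. Here $D=\sum D_l$, $D_l=A_l+(f_l-y_l)^2/2K$, and $A_l$ is the bond function

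$$
\begin{aligned}
A^+&=\tfrac12\tilde U_Md_M+\tfrac12\tilde U_Xd_X+wh_X(1-h_M),\\
A^-&=\tfrac12\tilde U_M(d_M-\tfrac12h_M)+\tfrac12\tilde U_Xd_X-wh_Mh_X .
\end{aligned}
$$

Inspection of the nine bond states shows that $A^\pm\ge0$, with zero sets $Z_+=\{00,10,11\}$ and $Z_-=\{00,20,01\}$. On each set $f$ takes three distinct values.

To any lattice configuration $y$ we assign a *pattern* $\eta$. Label each bond by the element of $Z_\pm$ whose $f$ is nearest to $y_l$, with a fixed rule for ties. Each site receives two occupancies from its two bonds. Let $\eta_l$ be the smaller one, except on M sites in regime $(+)$, where we take the larger. Every bond of $\eta$ then lies in $Z_\pm$.

Let $q_l$ project on $h_l\neq\eta_l$. Put

$$
z_l=y_l-f_l(\eta),\qquad m_l=q_l+z_l^2,\qquad \bar m_l=\sum_{|k-l|\le r}m_k,
$$

with $r$ a fixed, sufficiently large integer. If $D_{l-1}+D_l$ is small, both labels agree with $h$, so $q_l=0$. Also $z_l^2\le2KD_l+C(q_l+q_{l+1})$, and $D_l=z_l^2/2K$ when $q_l=q_{l+1}=0$. Therefore

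$$
m_l\le C(D_{l-1}+D_l+D_{l+1}),\qquad 0\le D_l\le C\bar m_l . \tag{E4}
$$

A single hop $s$ out of $\eta$, with the lattice frozen at $y=f(\eta)$, costs $E_s=\Gamma+\sum_lA_l\geq\Gamma$, where $A_l$ is evaluated after the hop. Let $\tau_s$ be the value of $\tau$ on its bond. If the target site is empty, let $\Theta_s$ be the occupancy of the departure site. If both sites are singly occupied, let $\Theta_s=2P$, where $P$ projects on their spin singlet.

**Lemma 1.** *Let $H=T+D+t^2\Lambda$, where $\Lambda$ is linear in the $h_l$ and $y_l$ with bounded period-2 coefficients. For every $y$ there is a number-conserving unitary $\Omega$, made of two layers of two-site unitaries $1+O(t)$, such that*

$$
\Omega H\Omega^\dagger=\sum_l(D_l+R_l)+t^2F,\qquad F=\Lambda\big|_{h=\eta,\ y=f(\eta)}-\sum_s\frac{\tau_s^2\Theta_s}{E_s}, \tag{E5}
$$

*and $\pm R_l\le Ct\,\bar m_l+Ct^3$. The operator $R_l$ acts within distance $r$ of $l$, and depends only on $y$ there and on the parity of $l$.*

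*Proof.* We use a local Schrieffer-Wolff transformation (cf. Ref. [12]). For a hop $s$ on bond $l$, let $B_s$ be its spin-summed hopping operator with amplitude $t\tau_s$, multiplied on the right by $(1-q_l)(1-q_{l+1})$. Set $S_l=\sum_{s\text{ on }l}(B_s-B_s^\dagger)/E_s$. Let $S_e$ and $S_o$ be the sums over even and odd bonds, $S=S_e+S_o$, and $\Omega=e^{S_e}e^{S_o}$.

Expanding each conjugated local term leaves a finite-range remainder of norm $O(t^3)$. The first- and second-order terms attached to bond $l$ are

$$
\begin{aligned}
Y_1&=T_l+[S_l,D],\\
Y_2&=\big[S_l,\,T+\tfrac12[S,D]\big]+\tfrac12\mathbf 1_{l\text{ even}}\big[[S_l,S_o],D\big]+t^2\Lambda_l .
\end{aligned}
$$

Let $\Pi$ project on $h=\eta$ within distance $r$ of $l$, and let $|z|^2$ be the sum of the $z_k^2$ there. Then $1-\Pi+|z|^2\le\bar m_l$.

Since $[D,B_s]\Pi=(E_s+O(|z|))B_s\Pi$, we have $\|Y_1\Pi\|\le Ct|z|$. Moreover $\Pi Y_1\Pi=0$ and $\|Y_1\|\le Ct$. The Schwarz inequality gives $\pm Y_1\le Ct\bar m_l$.

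In $\Pi Y_2\Pi$ the middle term vanishes, because the nearby $D_k$ are scalars on the range of $\Pi$. In the first term only a hop followed by its reverse restores $\eta$. These give $-\sum_s\Pi B_s^\dagger B_s\Pi/E_s+O(t^2|z|)$, and $B_s^\dagger B_s\Pi=t^2\tau_s^2\Theta_s\Pi$. If $F_l$ is the corresponding part of $F$, then in any state $\psi$

$$
|\langle Y_2-t^2F_l\rangle|\le Ct^2\big(|z|+\|(1-\Pi)\psi\|\big)\le Ct\langle\bar m_l\rangle+Ct^3 .\qquad\blacksquare
$$

For small $t$, (E4) and Lemma 1 give, for any interval $I$,

$$
\sum_{l\in I}(D_l+R_l)\ge c\sum_{l\in I}m_l-Ct^3|I|-C\sum_{l\in\partial I}m_l . \tag{E6}
$$

Here $\partial I$ is the set of sites within $2r$ of the ends of $I$. It is empty for the whole ring.

## SPIN CLUSTERS AND LONG-PERIOD PHASES

In regime $(+)$ a pattern consists of singly occupied clusters MXM$\cdots$XM, necessarily of odd length. Consider a bond whose M site is occupied. Let $i$ be the occupancy of that site's other neighbor, and $j$ the occupancy of the X site's other neighbor.

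If the X site is empty, the hop onto it costs $\Gamma+(2+i-j)w$. If it is occupied, the two possible hops contribute $-J(i)P$ to $F$, with

$$
J(i)=2\tau_2^2\left[\frac1{\Gamma+\tilde U_X+(2+i)w}+\frac1{\Gamma+\tilde U_M-iw}\right].
$$

We write $\tau_1=\tau(\beta_M)$ and $\tau_2=\tau(\beta_M+\beta_X)$. A cluster is thus an open Heisenberg chain with end couplings $J'=J(0)$ and interior couplings $J=J(1)$. The condition $\tilde U_M>\tilde U_X+3w$ is equivalent to $J'>J$.

Let $G(J_1,\dots,J_{n-1})$ be the largest eigenvalue of $\sum_bJ_bP_b$ on $n$ spins. Write $G_n=G(J',J,\dots,J,J')$, so that $-t^2G_n$ is the exchange energy of a cluster. Write $G_n^0$ for the value with unit couplings.

For uniform chains of even length, Schupp's inequality makes $G_n^0$ convex [13]. For long odd chains, conformal finite-size scaling suggests the opposite curvature [14]. We need that opposite sign strictly, at every length.

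**Lemma 2.** *If $J'\ge J>0$, then $G_n+G_{n+4}<2G_{n+2}$ for every odd $n\ge3$.*

*Proof.* For positive couplings $G$ is analytic, since by Perron-Frobenius it is a simple eigenvalue in a sector of lowest $|S^z|$. We first show that

$$
(-1)^{a+b}\,\frac{\partial^2G}{\partial J_a\partial J_b}\ge0\qquad(a\ne b), \tag{E7}
$$

using the loop representation and monotonicity of Aizenman and Nachtergaele [15].

After rotating every second spin, $2P_b=|\Phi\rangle\langle\Phi|$ with $|\Phi\rangle=|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$. Hence

$$
\mathcal Z={\rm Tr}\Big[\prod_b(1+\theta J_bP_b/k)\Big]^k=\sum_\omega2^{\ell(\omega)}\prod_{(b,j)\in\omega}\frac{\theta J_b}{2k}.
$$

Here $\omega$ is a set of occupied space-time slots $(b,j)$, and $\ell(\omega)$ counts the resulting loops.

Call the region between world lines $b$ and $b+1$ strip $b$, and cap the two outer strips to form a sphere. An occupied slot cuts strip $b$ and joins strips $b\pm1$. The loops divide the sphere into $\ell+1$ regions, each made of even strips only or of odd strips only.

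Put $\xi=1$ on occupied odd slots and on vacant even slots, and $\xi=0$ otherwise. The even regions are the components of a graph with open edges $\{\xi=1\}$. The odd regions are the components of a graph with open edges $\{\xi=0\}$. The number of components of a graph is supermodular in its edge set, so the logarithm of the weight is supermodular in $\xi$.

The FKG inequality [16] states that increasing functions then have nonnegative covariance. Now $\partial^2\ln\mathcal Z/\partial\ln J_a\,\partial\ln J_b$ is the covariance of the numbers of occupied slots on bonds $a$ and $b$. It therefore has the sign in (E7). This sign passes, through finite differences, to $G=\lim_{\theta\to\infty}\lim_{k\to\infty}\theta^{-1}\ln\mathcal Z$.

Now take the chain of $n+4$ spins. On the left, lower $J_2$ to 0 and then raise $J_3$ to $J'$. On the right, do the same with $J_{n+2}$ and $J_{n+1}$. Either change alone gives $G=J'+G_{n+2}$, and both together give $2J'+G_n$. Thus $G_n+G_{n+4}-2G_{n+2}$ is a sum of four mixed differences, one for each pair of a left and a right bond. Because $n$ is odd, (E7) makes all four nonpositive.

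Suppose the sum vanishes. Then the mixed derivative in $(J_2,J_{n+2})$ vanishes on $(0,J)^2$, and by analyticity on $(0,\infty)^2$. As a function of these two couplings, $G(x,x)+G(0,0)=2G(x,0)$ for all $x$.

As $x\to\infty$ each strong bond freezes into a singlet, and each adjacent projector contributes $1/4$. So

$$
\begin{aligned}
G(x,x)&=2x+\tfrac12(J+J')+JG^0_{n-2}+o(1),\\
G(x,0)&=x+\tfrac14(J+J')+J'+JG^0_{n-1}+o(1),
\end{aligned}
$$

while $G(0,0)=2J'+JG_n^0$. It follows that $G^0_{n-2}+G^0_n=2G^0_{n-1}$.

For $n\ge5$, this equality says that the mixed difference in the two end bonds of the uniform $n$-chain vanishes. The same argument, now with $G(x,x)=2x+\frac12+G^0_{n-4}+o(1)$ and $G(x,0)=x+\frac14+G^0_{n-3}+o(1)$, gives the equality with $n-2$ in place of $n$. We descend to $G_1^0+G_3^0=2G_2^0$. This is false, since $G^0_1=0$, $G^0_2=1$ and $G^0_3=3/2$. $\blacksquare$

The hops out of the ends of a cluster gain most when the next cluster is only one empty site away ($j=1$). In that case the total gain per cluster is $t^2W_n$, with

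$$
W_1=\frac{2\tau_1^2}{\Gamma+w},\qquad W_n=G_n+\frac{2\tau_1^2}{\Gamma+2w}\quad(n\ge3).
$$

To extend the concavity to $W_1$, we use $G_3=3J'/2$ and $G_5\le J'G_5^0$. In the reflection-symmetric valence-bond basis, $2G_5^0$ is the largest root of $x-4=2/(x-4)+3/(x-2)$. This root is below $41/7$, so $2G_3-G_5>J'/14$. Therefore $W_n$ is strictly concave on all odd $n\geq1$ provided

$$
28\,\tau_1^2w<J'(\Gamma+w)(\Gamma+2w). \tag{E8}
$$

The numbers

$$
\lambda_n=nW_{n+2}-(n+2)W_n \tag{E9}
$$

then decrease strictly, because $\lambda_{n-2}-\lambda_n=n(2W_n-W_{n-2}-W_{n+2})$. Put $\lambda_{-1}=\infty$.

**Theorem 1.** *Assume $(+)$ and (E8), and let $n$ be odd. Consider either of the following cases.*

*(a) Fixed pressure, with $e_0$ such that $\nu=2w+\lambda t^2$, where $\lambda_n<\lambda<\lambda_{n-2}$. Put $\mathcal S=\{n\}$ and $\bar n=n$.*

*(b) Fixed length, with $p$ chosen so that $\nu=2w$. Define $\bar n$ by*

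$$
p/\rho=\beta_M+\beta_X+(\beta_M-\beta_X)/\bar n, \tag{E10}
$$

*and suppose $n<\bar n<n+2$. Put $\mathcal S=\{n,n+2\}$.*

*Let $0<\rho<\bar n/(\bar n+1)$. There is $t_*>0$ such that the following holds for each fixed $0<t<t_*$ as $N\to\infty$. In every ground state, all but $o(N)$ sites lie in $o(N)$ domains. In each domain the pattern is either hole-free or consists of clusters with lengths in $\mathcal S$, separated by single empty X sites.*

*Throughout these domains $\langle h_l\rangle=\eta_l+O(t^2)$ and $y_l=f_l(\eta)+O(t^{3/2})$. Each cluster is in its Heisenberg ground doublet with probability $1-O(t)$. The cluster domains cover a fraction $\rho(\bar n+1)/\bar n+O(t)$ of the ring, with mean cluster length $\bar n+O(t)$.*

*Proof. Step 1: the second-order problem.* In case (a) take $\Lambda=\lambda Q_X-\mu Q$. In case (b) put $\lambda=\lambda_n$ and take

$$
\Lambda=\lambda\,\frac{2\beta_MQ-\sum_ly_l}{2(\beta_M-\beta_X)}-\mu Q .
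$$

The terms thereby added to $H$ are constant under the constraints. In both cases $\Lambda=\lambda Q_X-\mu Q$ at $h=\eta$, $y=f(\eta)$.

For odd $k$ let $\varepsilon_k=\lambda(k-1)/2-W_k$. Then

$$
\frac{\varepsilon_k}k-\frac{\varepsilon_{k+2}}{k+2}=\frac{\lambda_k-\lambda}{k(k+2)} .
$$

So $\varepsilon_k/k$ decreases strictly until it reaches $\mathcal S$ and increases strictly afterwards. Choose $\mu$ to be its minimum. Then $\varepsilon_k-\mu k\ge ck$ for $k\notin\mathcal S$.

Cut the pattern after every empty X site. Each resulting *block* is an empty MX cell, or a cluster followed by one empty site. Call a block *regular* if it is empty, or if its cluster has length in $\mathcal S$ and both neighboring blocks are nonempty. Assign every hop to the block it starts from. This gives $F=\sum_BF_B$, with

$$
F_B\ge0,\qquad F_B\ge c|B|\ \text{ if $B$ is irregular}. \tag{E11}
$$

For a regular block the lowest eigenvalue of $F_B$ is zero. A fully occupied ring counts as one irregular block; it obeys (E11) for large $N$ because its exchange gain is at most $G_{N+3}+J$.

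*Step 2: removing the constraints.* Let $v=\rho$ in case (a) and $v=(\rho,\bar y)$ in case (b). Joining two rings costs $O(1)$, as does changing $Q$ or $\sum y_l$ by one unit. Hence the minimum energy per site converges uniformly to a convex function $e(v)$.

By (E6) and (E11), $e\ge-Ct^3$ everywhere. Now use as trial states the hole-free chain and the perfect superlattices of $k$-clusters, $k\in\mathcal S$. Lemma 1 and convexity give $e\le Ct^3$ on the convex hull of their values of $v$.

Our $v$ lies in the interior of this hull. This is immediate in case (a). In case (b), a pattern with $\chi$ clusters per site has $\bar f=(\beta_M+\beta_X)\rho+(\beta_M-\beta_X)\chi$. The interior is given by $n<\rho/\chi<n+2$ and $\rho+\chi<1$, and (E10) says that $\chi=\rho/\bar n$.

A supporting plane of $e$ at $v$ therefore has slopes $O(t^3)$. Subtract the corresponding multiples of $Q$ and $\sum y_l$ from $H$, and absorb them in the $R_l$. Our ground state now has energy at most $e_*N+o(N)$, where $e_*=O(t^3)$ is the limiting *unconstrained* minimum per site. We never need its exact value.

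*Step 3: removing the defects.* Take expectations in the ground state transformed by $\Omega$. For a union $I$ of consecutive blocks put

$$
\begin{aligned}
u(I)&=\sum_{l\in I}\langle m_l\rangle+t^2\sum_{B\subset I}\langle F_B\rangle,\\
E(I)&=\sum_{l\in I}\langle D_l+R_l\rangle+t^2\sum_{B\subset I}\langle F_B\rangle .
\end{aligned}
$$

Call a cut *quiet* if each of the $r$ blocks on either side has $u\le Lt^3$, where $L$ is a constant fixed below. For small $t$ these blocks are regular, by (E11). A *stretch* is the interval between consecutive quiet cuts, or the whole ring if there are none.

Every cut inside a stretch lies within $r$ blocks of a block with $u>Lt^3$. That block belongs to the stretch, since the end cuts are quiet. Regular blocks have bounded length, and irregular ones obey (E11). Hence a stretch satisfies

$$
|I|\le C+Cu(I)/(Lt^3). \tag{E12}
$$

By (E6), $E(I)-e_*|I|\ge cu(I)-Ct^3|I|-CLt^3$. Insert (E12) and fix $L$ large. For suitable constants $c_1,C_1$, every stretch then obeys

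$$
E(I)-e_*|I|\ge c_1u(I)-C_1t^3 . \tag{E13}
$$

Next let $I$ be any run of regular blocks between two quiet cuts. Its blocks, and the two just outside it, are either all empty or all nonempty. Repeat $y|_I$ periodically, and take the product of copies of the reduced electronic state on $I$. That state commutes with the particle number, so the fermionic product is well defined.

At quiet cuts the bond labels agree with $\eta$. The new pattern is therefore the repetition of $\eta|_I$, and every $\langle F_B\rangle$ is unchanged. The values $\langle D_l+R_l\rangle$ change only within distance $r$ of a seam. There both the old and the new values are $O(t^3)$, by (E4) and Lemma 1. The periodic state cannot have energy per site below $e_*$. After enlarging $C_1$ we obtain, however long $I$ is,

$$
E(I)-e_*|I|\ge-C_1t^3 . \tag{E14}
$$

Call a stretch *heavy* if $c_1u(I)>4C_1t^3$, and *light* otherwise. For small $t$, light stretches contain only regular blocks. If heavy stretches exist, apply (E13) to each of them and (E14) to each maximal run of light stretches. There are no more such runs than heavy stretches, so

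$$
o(N)\ \ge\ \langle H\rangle-e_*N\ \ge\sum_{I\text{ heavy}}\big[c_1u(I)-2C_1t^3\big]\ \ge\ \frac{c_1}2\sum_{I\text{ heavy}}u(I).
$$

The heavy stretches thus number $o(N)$, and by (E12) their total length is $o(N)$. The light runs are the domains of the theorem.

Each block in a domain has $u=O(t^3)$. This bounds $z_l^2$ and $\langle q_l\rangle$. Since $F_B$ has a gap of order one above its ground doublet, it also bounds the probability of a spin excitation by $O(t)$. Undoing $\Omega$ changes local amplitudes by $O(t)$, which gives the local estimates. The covered fraction and the mean length follow from the constraints on $Q$ and $\sum y_l$. $\blacksquare$

At 3/4 filling, case (a) applies to every odd $n\ge3$. It gives superlattices of periods $4,6,8,\dots$, each covering a fraction close to $(n+1)/2n$ of the chain, with exactly zero density of pattern defects. Case (b) applies with

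$$
\bar n=\frac{\kappa}{\Delta-2w},\qquad 2w<\Delta<2w+\kappa , \tag{E15}
$$

whenever $\bar n$ is not an odd integer. The width of this range is independent of $t$, and the cluster length diverges at its lower end.

The hypotheses define a nonempty open set. For $V=\alpha=0$ they hold whenever $U_M-2g_M>U_X>0$ and $\beta_X/\beta_M$ is small enough. For example, take $g_M=1$, $U_M=4$, $U_X=1$ and $\beta_X=\beta_M/20$. Then $w=0.05$, $\Gamma=0.9525$ and $J'\approx1.654$, and (E8) reads $1.4<1.74\ldots$ The range (E15) is $0.1<\Delta<1.0025$, a charge-transfer regime with $e_0<0$.

Equation (E10) also describes a doping-induced change of the parent phase, of the kind discussed in Ref. [1], now for the infinite chain with nonzero hopping. Adding holes at fixed length lengthens the clusters throughout the superlattice, and $\bar n$ diverges at $\rho=p/(\beta_M+\beta_X)$.

We turn to regime $(-)$. A pattern now consists of nonadjacent X polarons (species 1) and M bipolarons (species 2). The pure phases are the antiferromagnet on X and the CDW. Between them the two species mix on the scale of the lattice.

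**Theorem 2.** *Assume $(-)$, fixed length, $\rho=1/2$, and*

$$
0<x<1,\qquad\text{where } x=\frac12-\frac{\Delta-\tilde U_M/2}{2\kappa}.
$$

*For small $t$ and large $N$, every ground-state pattern has the following properties, up to $O(tN)$ exceptions. There are $N_1^*=xN/2$ polarons and $N_2^*=(1-x)N/4$ bipolarons. Consecutive objects of species $i$ and $j$ are $i+j$ sites apart. No two objects of the minority species are consecutive. In particular, at $x=1/3$ the period-6 pattern $200100$ covers all but a fraction $O(t)$ of the ring.*

*Proof.* The choice $p=(1-x)\beta_M+x\beta_X$ gives $\nu=\tilde U_M/2$, so Lemma 1 applies with $\Lambda=0$. Let $N_i$ count the objects of species $i$. Let $n_{ii}$ count consecutive pairs of that species, and $k_i$ those at distance 2. Only a like object at distance 2 alters a denominator $E_s$, and it raises it. Hence

$$
F=-a_1N_1-a_2N_2+\gamma_1k_1+\gamma_2k_2,
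$$

with constants $a_i$ and $\gamma_i>0$.

Put $\sigma=\sum_l\langle m_l\rangle$ and $\zeta=\sigma/t+tN$. Since $|z_l|\le z_l^2/t+t$, the two constraints give $N_i=N_i^*+O(\zeta)$. Thus $s=N-2N_1-4N_2$ is $O(\zeta)$.

The nominal spacings $i+j$ sum to $N-s$. Only two bipolarons at distance 2 fall short of their nominal spacing, and they do so by 2. The other spacings therefore exceed their nominal values by $s+2k_2$ in total. Any excess is at least 2, so

$$
n_{11}-k_1\le k_2+s/2 . \tag{E16}
$$

Now $n_{11}-n_{22}=N_1-N_2$ and $n_{22}\ge k_2$. It follows that $k_1\ge k_1^*-C\zeta$, where $k_1^*=\max(N_1^*-N_2^*,0)$.

A pattern as described in the theorem has $k_2=0$ and $k_1=k_1^*+O(1)$. It gives an admissible trial state after a uniform $O(1/N)$ shift of $y$. Comparing energies by (E5) and (E6),

$$
c\sigma+t^2\big[\gamma_1(k_1-k_1^*)+\gamma_2k_2\big]\le Ct^2\zeta .
$$

With the lower bound on $k_1$ this gives $c\sigma\le Ct\sigma+Ct^3N$. Hence $\sigma=O(t^3N)$ and $\zeta=O(tN)$. Then $k_2$, $k_1-k_1^*$ and the total excess spacing are all $O(tN)$. Finally (E16) gives $n_{11}\le k_1^*+O(tN)$, that is, $\min(n_{11},n_{22})=O(tN)$. $\blacksquare$

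## CONCLUSIONS

The nearest-neighbor two-band PHH has magnetic superlattice ground states of every even period, with boundaries given to leading order by (E9). This establishes the ANNNI-like behavior anticipated in Ref. [1] for absolute ground states. Competing MM and XX exchange couplings are not needed: MX exchange in clusters forced to be odd is enough. At 3/4 filling these superlattices coexist with hole-free regions, which calculations with a small unit cell cannot capture. For net intersite repulsion, the intermediate states instead fill the chain.

Our results are restricted to small hopping and do not cover the CuO parameters of Ref. [1]. The threshold $t_*$ depends on $n$, so the number of phases established grows without bound as $t\to0$; we do not prove that infinitely many occur at one $t$. The periods refer to the charge pattern. The order of the two cluster lengths in Theorem 1(b), and any weak spin-Peierls pairing of the cluster doublets, are decided at higher order and remain open.

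For MX materials the model predicts a definite signature: one spin 1/2 per superlattice cell, with a cell length that changes under pressure or doping.

## REFERENCES

1. J.T. Gammel, K. Yonemitsu, A. Saxena, A.R. Bishop and H. Röder, arXiv:cond-mat/9209027 (1992).
2. H. Röder, A.R. Bishop and J.T. Gammel, *Phys. Rev. Lett.*, **70** (1993) 3498.
3. I. Batistić, J.T. Gammel and A.R. Bishop, *Phys. Rev. B*, **44** (1991) 13228.
4. J.T. Gammel *et al.*, *Phys. Rev. B*, **45** (1992) 6408.
5. Y. Anusooya, S.K. Pati and S. Ramasesha, arXiv:cond-mat/9607194.
6. S. Yamamoto, arXiv:cond-mat/9806343.
7. S. Aubry, G. Abramovici and J.L. Raimbault, *J. Stat. Phys.*, **67** (1992) 675.
8. L. Proville and S. Aubry, arXiv:cond-mat/0109342.
9. P. Lemberger, *J. Phys. A*, **25** (1992) 715.
10. M.E. Fisher and W. Selke, *Phys. Rev. Lett.*, **44** (1980) 1502; M.E. Fisher and A.M. Szpilka, *Phys. Rev. B*, **36** (1987) 644.
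11. A.B. Harris, C. Micheletti and J.M. Yeomans, *Phys. Rev. Lett.*, **74** (1995) 3045.
12. N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, *Helv. Phys. Acta*, **69** (1996) 752.
13. See J. Wojtkiewicz and R. Skolasiński, arXiv:1410.5322, which also tabulates open-chain energies.
14. S. Eggert and I. Affleck, *Phys. Rev. B*, **46** (1992) 10866. For attractive magnetic Casimir forces between hole clusters in higher dimensions, see L.P. Pryadko, S.A. Kivelson and D.W. Hone, arXiv:cond-mat/9711129.
15. M. Aizenman and B. Nachtergaele, *Commun. Math. Phys.*, **164** (1994) 17.
16. C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, *Commun. Math. Phys.*, **22** (1971) 89.
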